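\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}

\title{Conditional Poincar\'e and transport-entropy inequalities\\ for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Poincar\'e inequality for a random vector $Z$ passes, with the same constant, to the conditional variance of any independent log-concave vector $X$ given $X+Z$. More precisely, in the averaged Brascamp--Lieb inequality for the conditional laws, the curvature of the noise can be replaced by its spectral gap. We also prove conditional modified logarithmic Sobolev and transport-entropy inequalities with universal constants. As an application, we obtain a conditional form of the Kannan--Lov\'asz--Simonovits theorem: up to a universal factor, Gaussian noise is the worst log-concave noise with a given covariance for estimating any function of a log-concave vector.
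\end{abstract}

\section{Introduction}

Poincar\'e, logarithmic Sobolev and transport-entropy inequalities owe much of their usefulness to the operations that preserve them, such as products and Lipschitz images. Holley and Stroock \cite{HS} proved that the logarithmic Sobolev inequality survives a bounded perturbation of the potential. Gozlan, Roberto and Samson \cite{GRS} obtained the same property for transport inequalities, by identifying them with logarithmic Sobolev inequalities restricted to semi-convex functions.

This paper is about conditioning, which produces unbounded perturbations. Let $X$ have density $e^{-V}$ with $V$ convex, and let $Z$ be independent of $X$, with law $\zeta$. Given $X+Z=y$, the law of $Z$ is proportional to $e^{-V(y-z)}\zeta(dz)$. If $\zeta$ is uniformly log-concave, this measure inherits its curvature, and the Brascamp--Lieb inequality \cite{BrL} applies. Without curvature, convex perturbations are delicate even for product measures; see Barthe and Klartag \cite{BaK}.

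The Kannan--Lov\'asz--Simonovits (KLS) conjecture was recently proved \cite{BKL,BK,SZ}, but applying it to each conditional law does not give a dimension-free result. For example, if $X$ and $Z$ have i.i.d.\ exponential coordinates, the conditional laws are uniform on boxes whose Poincar\'e constants are typically of order $\log^2n$.

We prove that this loss disappears when the test function does not depend on the observation and one averages over the latter. The only assumption on the noise is a Poincar\'e inequality. The noise need not be log-concave, and it need not have a density.

\subsection{Definitions and notation}

Throughout, $\mu=e^{-V}dx$ is a log-concave probability measure on $\R^n$, where $V$ is convex and lower semicontinuous with values in $\R\cup\{+\infty\}$. The vectors $X\sim\mu$ and $Z\sim\zeta$ are independent, and $Y=X+Z$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\mu)$. Tensors carry the Hilbert--Schmidt norm, summed over all ordered tuples of indices. The class $\mathcal A$ consists of the smooth functions whose derivatives of all orders grow at most polynomially.

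\begin{defi}[Poincar\'e inequality]
A probability measure $\zeta$ with finite moments of all orders satisfies $\mathbf P(C)$, $C>0$, if
\[
\Var_\zeta(g)\le C\int|\nabla g|^2\,d\zeta\qquad\forall g\in\mathcal A .
\]
\end{defi}

\begin{defi}[Mean conditional variance]
For $f\in L^2(\mu)$, set
\[
\mmse_\zeta(f)=\E\Var\big(f(X)\mid Y\big)=\inf_F\E\big(f(X)-F(Y)\big)^2 .
\]
\end{defi}

Relative entropy is denoted by $H(\cdot|\cdot)$. For a cost $c$, we put $\mathcal T_c(\nu,\mu)=\inf_\pi\iint c(x-y)\,d\pi$, where $\pi$ runs over the couplings of $\nu$ and $\mu$. Finally,
\[
\alpha(t)=t^2/2\quad(0\le t\le1),\qquad\alpha(t)=t-1/2\quad(t\ge1).
\]
By results of Bobkov and Ledoux \cite{BL} and of Bobkov, Gentil and Ledoux \cite{BGL}, the Poincar\'e inequality is equivalent to a modified logarithmic Sobolev inequality for functions of small gradient. It is also equivalent to a transport inequality with a cost of the form $\alpha(|x|/K)$. We establish conditional versions of all three inequalities.

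\subsection{Main results}

\begin{theorem}\label{thm:var}
Let $\mu$ be log-concave and let $\zeta$ satisfy $\mathbf P(C)$. For every Lipschitz function $f$,
\begin{equation}\label{eq:cP}
\E\Var\big(f(X)\mid X+Z\big)\le C\int|\nabla f|^2\,d\mu .
\end{equation}
If $V$ is of class $\mathcal C^2$ on $\R^n$, then
\begin{equation}\label{eq:cBL}
\E\Var\big(f(X)\mid X+Z\big)\le\int\big(\nabla^2V+C^{-1}I\big)^{-1}\nabla f\cdot\nabla f\,d\mu .
\end{equation}
\end{theorem}

Inequality \eqref{eq:cBL} is exactly the bound that the Brascamp--Lieb inequality gives for noise with curvature at least $1/C$. It is an equality when $\mu$ is Gaussian, $\zeta=N(0,CI)$ and $f$ is linear.

\begin{theorem}\label{thm:ent}
There is a universal constant $K$ such that the following holds whenever $\mu$ is log-concave and $\zeta$ satisfies $\mathbf P(C)$.
\begin{enumerate}
\item[(1)] If $\nu=e^f\mu$ is a probability measure, where $f$ is bounded and $1/(K\sqrt C)$-Lipschitz, then
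\[
H(\nu|\mu)-H(\nu*\zeta\,|\,\mu*\zeta)\le KC\int|\nabla f|^2\,d\nu .
\]
\item[(2)] Let $Q$ be a probability measure on $\R^n\times\R^n$ whose image by $(x,z)\mapsto x+z$ is $\mu*\zeta$, and let $\nu$ be its first marginal. Then
\[
\mathcal T_c(\nu,\mu)\le H(Q\,|\,\mu\otimes\zeta),\qquad\text{where }c(x)=\alpha\Big(\frac{|x|}{K\sqrt C}\Big).
\]
\end{enumerate}
\end{theorem}

In (2), one may modify each conditional law of $X$ given $Y$ in an arbitrary way. The cost of transporting the resulting mixture back to $\mu$ is at most the average entropy of the modifications.

Our first application uses the KLS theorem: there is a universal $C_0$ such that every log-concave measure with identity covariance satisfies $\mathbf P(C_0)$ \cite[Theorem~1.1]{BKL}. One can take $C_0=25$ \cite[Theorem~1.1]{BK}.

\begin{cor}\label{cor:kls}
Let $\mu$ and $\zeta$ be log-concave, and let $\Sigma$ be the covariance matrix of $\zeta$, assumed invertible. Then
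\begin{equation}\label{eq:cKLS}
\mmse_\zeta(f)\le C_0\int\Sigma\nabla f\cdot\nabla f\,d\mu\qquad\text{for all Lipschitz }f,
\end{equation}
and Theorem~\ref{thm:ent}(2) holds with $c(x)=\alpha\big(|\Sigma^{-1/2}x|/(K\sqrt{C_0})\big)$. Moreover,
\begin{equation}\label{eq:worst}
\mmse_\zeta(f)\le(1+C_0)\,\mmse_{N(0,\Sigma)}(f)\qquad\forall f\in L^2(\mu).
\end{equation}
\end{cor}

\begin{proof}
A linear change of variables reduces everything to $\Sigma=I$. The first two assertions then follow from Theorems~\ref{thm:var} and~\ref{thm:ent}.

For \eqref{eq:worst}, let $\Gamma$ be a standard Gaussian vector. For $h$ bounded and measurable and $s>0$, put $g(x)=\E h(x+\sqrt s\,\Gamma)$. Parseval's identity for Hermite polynomials reads
\begin{equation}\label{eq:parseval}
(g(x)-b)^2+\sum_{j\ge1}\frac{s^j}{j!}|\nabla^jg(x)|^2=\E\big(h(x+\sqrt s\,\Gamma)-b\big)^2\qquad\forall b\in\R .
\end{equation}
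Take $s=1$ and $b=f(x)$. Since $g$ is Lipschitz, \eqref{eq:cKLS} gives
\[
\mmse_\zeta(f)\le\big(\|f-g\|+\sqrt{C_0}\,\|\nabla g\|\big)^2\le(1+C_0)\,\E\big(h(X+\Gamma)-f(X)\big)^2 .
\]
It remains to optimize over $h$.
\end{proof}

The KLS theorem is, up to a factor $2$, the case $\mu=\zeta$ of \eqref{eq:cKLS}; see Section~\ref{sec:converse}.

The second application concerns the whole spectrum. For a probability measure $\eta$ and $k\ge1$, set
\[
\lambda_k(\eta)=\inf_E\ \sup_{f\in E\setminus\{0\}}\frac{\int|\nabla f|^2d\eta}{\int f^2d\eta},
\]
where $E$ runs over the $(k+1)$-dimensional subspaces of $\mathcal A$ on which the $L^2(\eta)$ seminorm is a norm. Klartag and Putterman \cite{KP} proved that Gaussian convolution decreases each $\lambda_k$ of a log-concave measure. For arbitrary noise we obtain the following.

\begin{cor}\label{cor:spec}
If $\mu$ is log-concave with compact support and $\zeta$ satisfies $\mathbf P(C)$, then
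\[
\Big|\frac1{\lambda_k(\mu*\zeta)}-\frac1{\lambda_k(\mu)}\Big|\le C\qquad\forall k\ge1 .
\]
\end{cor}

These results fall short of the main open problem on transport inequalities for log-concave measures, namely the infimum convolution conjecture of Lata{\l}a and Wojtaszczyk \cite{LW}. We do not prove that conjecture, and Section~\ref{sec:open} explains what is missing.

The proofs rest on a dimension-free approximation theorem, given in Section~\ref{sec:approx}. Under a log-concave measure, a function with small gradient is close to a polynomial whose derivatives of \emph{all} orders are small. Such a polynomial can be deconvolved by any noise with a spectral gap. This yields Theorem~\ref{thm:var} and Corollary~\ref{cor:spec} in Section~\ref{sec:var}, and Theorem~\ref{thm:ent} in Section~\ref{sec:ent}. The technical lemmas are proved in Section~\ref{sec:tech}, and Section~\ref{sec:final} contains some comments.

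Two ideas come from the proofs of the KLS conjecture. Iterating the Bochner formula along a sequence of tensor fields is due to Song and Zhang \cite{SZ}; see \cite[Section~3]{BKL}. The curvature estimate for curl-free symmetric tensors, inequality \eqref{eq:hodge} below, is due to Balasubramanian and Kasiviswanathan \cite{BK}, and we include a proof in the form we need. Those works control repeated primitives of constant tensors in order to bound the first eigenvalue. Here, the same estimate is used to approximate arbitrary functions at a scale unrelated to the spectral gap of $\mu$. For other links between functional inequalities and Bayesian estimation, see \cite{LZ}.

\section{From log-concavity to approximation by polynomials}\label{sec:approx}

We call $\mu$ \emph{regular} if $V$ is smooth, convex, and equal to $|x|^2/2$ plus a constant outside a compact set. The density of $\mu$ with respect to the standard Gaussian measure $\gamma$ is then bounded above and below. Hence $\mu$ and $\gamma$ have the same Sobolev spaces $H^j$.

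Let
\[
\cH_j=\{\nabla^j\psi:\psi\in H^j\}.
\]
This is a closed space of symmetric tensor fields which contains the constant ones (see Section~\ref{sec:tech}). We denote by $\Pi_j$ the orthogonal projection onto $\cH_j$ in $L^2(\mu)$.

Put $\partial_i^*=-\partial_i+\partial_iV$ and $(\delta w)_I=\sum_i\partial_i^*w_{iI}$, so that $\langle\delta w,u\rangle=\langle w,\nabla u\rangle$ for $u,w\in H^1$. The next lemma is proved in Section~\ref{sec:tech}.

\begin{lem}\label{lem:hodge}
Let $\mu$ be regular and $j\ge0$. For all $w\in\cH_{j+1}\cap H^1$,
\begin{equation}\label{eq:hodge}
\|\nabla w\|\le\|\Pi_j\delta w\| .
\end{equation}
For $j=0$, one has $\|\nabla w\|^2+\langle\nabla^2V\,w,w\rangle=\|\delta w\|^2$. Moreover, every $y\in\cH_j$ with $\int y\,d\mu=0$ is equal to $\Pi_j\delta w$ for some $w\in\cH_{j+1}\cap H^1$.
\end{lem}

\begin{theorem}\label{thm:approx}
Let $\mu$ be regular and $\ep>0$.
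\begin{enumerate}
\item[(1)] For every $f\in H^1$, there is a polynomial $G$ such that
\[
\|G-f\|^2+\sum_{j\ge1}\|\nabla^jG\|^2\le\int(I+\nabla^2V)^{-1}\nabla f\cdot\nabla f\,d\mu+\ep\|f\|^2 .
\]
On a finite-dimensional space of functions $f$, the map $f\mapsto G$ can be chosen linear.
\item[(2)] For every $m\ge1$ and $f\in H^m$, there is a polynomial $G$ such that
\[
\sum_{j=0}^m\|\nabla^j(G-f)\|^2+\sum_{j>m}\|\nabla^jG\|^2\le2^{m+1}\|\nabla^mf\|^2+\ep .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first treat the problems truncated at order $N$, with $G\in H^N$. Their Euler--Lagrange equations have a common form.

\emph{Step 1: the dual fields.} Suppose that $v_j\in\cH_j$, $0\le j\le N$, satisfy
\begin{equation}\label{eq:EL}
\sum_{j=0}^N\langle v_j,\nabla^j\psi\rangle=0\qquad\forall\psi\in H^N .
\end{equation}
Starting from $y_0=-v_0$, we construct $y_j\in\cH_j$ such that
\begin{equation}\label{eq:yj}
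\langle y_j,\nabla^j\psi\rangle=\sum_{l>j}\langle v_l,\nabla^l\psi\rangle\qquad\forall\psi\in H^N .
\end{equation}
Assume that $y_j$ is given and $j<N$. Testing \eqref{eq:yj} on polynomials of degree $j$ shows that $y_j$ has mean zero. By Lemma~\ref{lem:hodge}, there is $w_{j+1}\in\cH_{j+1}\cap H^1$ with $\Pi_j\delta w_{j+1}=y_j$. Then $y_{j+1}=w_{j+1}-v_{j+1}$ satisfies \eqref{eq:yj} at rank $j+1$. At rank $N$, \eqref{eq:yj} forces $y_N=0$, and we set $w_{N+1}=0$.

For $1\le j\le N$ and $t>0$, the relation $v_j=w_j-y_j$ gives
\begin{equation}\label{eq:key}
\|w_j\|^2+\|y_j\|^2-\|v_j\|^2=2\langle w_j,y_j\rangle=2\langle\nabla w_j,w_{j+1}\rangle\le\frac1t\|\nabla w_j\|^2+t\|w_{j+1}\|^2 .
\end{equation}
By \eqref{eq:hodge}, $\|\nabla w_j\|\le\|y_{j-1}\|$. Consequently, the numbers $e_j(t)=\|y_j\|^2-t\|w_{j+1}\|^2$ satisfy
\begin{equation}\label{eq:rec}
e_j(t)\le t^{-1}e_{j-1}(t)+\|v_j\|^2\quad(1\le j\le N),\qquad e_N(t)=0 .
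\end{equation}

\emph{Step 2: the first problem.} Let $G$ minimize
\[
\|G-f\|^2+\sum_{j=1}^N\|\nabla^jG\|^2
\]
over $H^N$, and let $S$ be the minimum. Then \eqref{eq:EL} holds with $v_0=G-f$ and $v_j=\nabla^jG$ for $j\ge1$, and $S=\sum_j\|v_j\|^2$. Taking $\psi=G$ in \eqref{eq:EL} gives
\[
S=-\langle v_0,f\rangle=\langle\delta w_1,f\rangle=\langle w_1,\nabla f\rangle .
\]
Now sum \eqref{eq:key} with $t=1$ over $1\le j\le N$. For $j\ge2$ use $\|\nabla w_j\|\le\|y_{j-1}\|$, and for $j=1$ use the identity $\|\nabla w_1\|^2=\|y_0\|^2-\langle\nabla^2Vw_1,w_1\rangle$. The sum telescopes to
\[
\big\langle(I+\nabla^2V)w_1,w_1\big\rangle\le\|y_0\|^2+\sum_{j=1}^N\|v_j\|^2=S .
\]
The Cauchy--Schwarz inequality yields $S\le\langle(I+\nabla^2V)^{-1}\nabla f,\nabla f\rangle$.

\emph{Step 3: the second problem.} Let $N>m$, and let $G$ minimize $S=S_1+S_2$, where
\[
S_1=\sum_{j=0}^m2^{j-m}\|\nabla^j(G-f)\|^2,\qquad S_2=\sum_{j=m+1}^N\|\nabla^jG\|^2 .
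\]
Then \eqref{eq:EL} holds with $v_j=2^{j-m}\nabla^j(G-f)$ for $j\le m$, and $v_j=\nabla^jG$ for $j>m$.

By \eqref{eq:yj}, $S_2=\langle y_m,\nabla^mG\rangle$. By \eqref{eq:EL} and \eqref{eq:yj},
\[
\langle y_m,\nabla^m\psi\rangle=-\sum_{l\le m}\langle v_l,\nabla^l\psi\rangle,
\]
and this identity extends by density to all $\psi\in H^m$. Taking $\psi=G-f$ gives $S_1=-\langle y_m,\nabla^m(G-f)\rangle$. Hence
\[
S=\langle y_m,\nabla^mf\rangle .
\]
We iterate \eqref{eq:rec} from $0$ to $m$ with $t=1/2$, noting that $e_0\le\|v_0\|^2$. We then iterate it from $m$ to $N$ with $t=1$. This gives
\[
\|y_m\|^2\le\tfrac12\|w_{m+1}\|^2+S_1,\qquad\|w_{m+1}\|^2\le\|y_m\|^2+S_2 .
\]
Therefore $\|y_m\|^2\le2S$, and so $S\le2\|\nabla^mf\|^2$. Multiplying by $2^m$ gives the truncated form of (2).

\emph{Step 4: letting $N\to\infty$.} For each $j$, the minimizers are eventually bounded in $H^j$. A diagonal weak limit $G$ satisfies the same bounds with $N=\infty$. In particular, $\sum_j\int|\nabla^jG|^2d\gamma<\infty$.

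Hermite components of different degrees are orthogonal for each of the forms $\int|\nabla^j\cdot|^2d\gamma$. The partial sums of the Hermite expansion of $G$ therefore converge to $G$ for the norm $(\sum_j\|\nabla^j\cdot\|^2)^{1/2}$. They provide the required polynomials.

Minimizers, weak limits along a common subsequence, and partial sums all depend linearly on $f$. This proves the last assertion of (1).
\end{proof}

\section{From approximation to the conditional Poincar\'e inequality}\label{sec:var}

Dividing $X$ and $Z$ by $\sqrt C$, we assume in this section and the next that $C=1$.

\begin{lem}\label{lem:deconv}
For every polynomial $G$, there is a unique polynomial $F$ such that $\E F(x+Z)=G(x)$ for all $x$. It satisfies
\[
\Var F(x+Z)\le\E|\nabla F(x+Z)|^2\le\sum_{j\ge1}|\nabla^jG(x)|^2\qquad\forall x\in\R^n .
\]
\end{lem}

\begin{proof}
The map $F\mapsto\E F(\cdot+Z)-F$ lowers the degree, which gives existence and uniqueness. Put $a_j=\E|\nabla^jF(x+Z)|^2$. Since $\E\nabla^jF(x+Z)=\nabla^jG(x)$, applying $\mathbf P(1)$ to each component gives
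\[
a_j\le|\nabla^jG(x)|^2+a_{j+1}.
\]
The result follows, because $a_j=0$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Suppose first that $\mu$ is regular. Take $G$ from Theorem~\ref{thm:approx}(1) and $F$ from Lemma~\ref{lem:deconv}. By independence,
\[
\E\big(F(X+Z)-f(X)\big)^2=\|G-f\|^2+\int\Var F(x+Z)\,d\mu(x)\le\|G-f\|^2+\sum_{j\ge1}\|\nabla^jG\|^2 .
\]
Letting $\ep\to0$ gives \eqref{eq:cBL}, and hence \eqref{eq:cP}.

For general $\mu$, assume that $f$ is bounded, and use the regular measures $\mu_i$ of Lemma~\ref{lem:reg}. The infimum defining $\mmse_\zeta(f)$ can be restricted to $|F|\le\sup|f|$. It is therefore continuous in $\mu$ for the total variation distance. The right-hand sides of \eqref{eq:cP} and \eqref{eq:cBL} also converge, since their integrands are bounded and converge pointwise. Truncating the values of $f$ removes the boundedness assumption.
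\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spec}]
The bound $1/\lambda_k(\mu*\zeta)\le1/\lambda_k(\mu)+1$ is the usual tensorization argument. Every $(k+1)$-dimensional space contains some $F\ne0$ for which $G=\E F(\cdot+Z)$ satisfies $\|G\|^2\le\|\nabla G\|^2/\lambda_k(\mu)$. For this function,
\[
\E F(Y)^2\le\|G\|^2+\E|\nabla F(Y)|^2\le\big(1/\lambda_k(\mu)+1\big)\,\E|\nabla F(Y)|^2 .
\]

For the other bound, we may assume that $\lambda_k(\mu)<\lambda<1$. Choose a $(k+1)$-dimensional space $E$ of compactly supported smooth functions on which $\|\nabla f\|^2<\lambda\|f\|^2$ for $f\neq0$.

Apply Theorem~\ref{thm:approx}(1) to $\mu_i$, with $i$ large and $\ep$ small. Since $\mu\le(1+o(1))\mu_i$, Lemma~\ref{lem:deconv} gives a linear map $f\mapsto(G,F)$ on $E$ such that
\[
\|f-G\|^2+\E|\nabla F(Y)|^2\le\lambda\|f\|^2 .
\]
In particular, $G\ne0$ if $f\neq0$. Moreover,
\[
\E|\nabla F(Y)|^2\le2\langle f,G\rangle-\|G\|^2-(1-\lambda)\|f\|^2\le\frac\lambda{1-\lambda}\|G\|^2\le\frac\lambda{1-\lambda}\E F(Y)^2 .
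\]
Thus $1/\lambda_k(\mu*\zeta)\ge1/\lambda-1$, and we let $\lambda$ decrease to $\lambda_k(\mu)$.
\end{proof}

\section{From approximation to the conditional transport inequality}\label{sec:ent}

Let $\widetilde X$ be a copy of $X$ which is conditionally independent of $X$ given $Y$. The pair $(X,\widetilde X)$ is exchangeable, and
\[
\E\big(f(X)-f(\widetilde X)\big)^2=2\mmse_\zeta(f).
\]
Theorem~\ref{thm:var} gives only a polynomial tail for the jump $f(X)-f(\widetilde X)$. The classical iteration leading to an exponential tail is not available, because it requires test functions that depend on $Y$. We use Theorem~\ref{thm:approx}(2) instead, with an order proportional to the size of the jump.

\begin{prop}\label{prop:cap}
Let $L\ge72$ and let $\varphi:\R^n\to[0,L]$ be $1$-Lipschitz. Then
\[
\PP\big(\varphi(X)=L,\ \varphi(\widetilde X)=0\big)\le4e^{-L/72}\|\nabla\varphi\|^2 .
\]
\end{prop}

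\begin{proof}
Put $A=\{\varphi=0\}$ and $B=\{\varphi=L\}$. The left-hand side is
\[
\tfrac12\big[\mmse_\zeta(1_A)+\mmse_\zeta(1_B)-\mmse_\zeta(1_{A\cup B})\big].
\]
Both sides are therefore continuous in $\mu$ for the total variation distance, and we may assume that $\mu$ is regular. Write
\[
\eta=\frac{36}L\,e^{-L/72}\|\nabla\varphi\|^2 .
\]

\emph{Step 1: a Gaussian observation.} Let $Y_0=X+\sqrt L\,\Gamma$, where $\Gamma$ is an independent standard Gaussian vector. Let $\pi_y$ be the law of $X$ given $Y_0=y$, and put $\bar\varphi(y)=\int\varphi\,d\pi_y$. The potential of $\pi_y$ has Hessian at least $I/L$. Hence
\[
\Var_{\pi_y}\varphi\le L\int|\nabla\varphi|^2d\pi_y\le L .
\]
By Chebyshev's inequality, $\pi_y(|\varphi-\bar\varphi(y)|\ge L/6)\le36/L\le1/2$.

The Gaussian isoperimetric inequality of Bakry and Ledoux \cite{BaL} states that
\[
\pi_y(D^r)\ge\Phi\big(\Phi^{-1}(\pi_y(D))+r/\sqrt L\big),
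\]
where $D^r$ is the open $r$-neighborhood of $D$ and $\Phi$ is the standard normal distribution function. We apply it to each tail with $r=L/6$, and use $\Phi(-u-v)\le e^{-v^2/2}\Phi(-u)$ for $u,v\ge0$. This gives
\[
\pi_y\big(|\varphi-\bar\varphi(y)|\ge L/3\big)\le e^{-L/72}\pi_y\big(|\varphi-\bar\varphi(y)|\ge L/6\big)\le\frac{36}Le^{-L/72}\int|\nabla\varphi|^2d\pi_y .
\]

Let $\chi$ be equal to $0$ on $[0,L/3]$, equal to $1$ on $[2L/3,L]$, and affine in between. Set
\[
b=\chi\circ\varphi,\qquad h=\chi\circ\bar\varphi,\qquad q(x)=\E\big(h(x+\sqrt L\,\Gamma)-b(x)\big)^2 .
\]
If $X\in A\cup B$ and $h(Y_0)\ne b(X)$, then $|\varphi(X)-\bar\varphi(Y_0)|\ge L/3$. Since $\chi$ is $3/L$-Lipschitz, the preceding estimates give
\begin{equation}\label{eq:q}
\int q\,d\mu\le\frac9L\|\nabla\varphi\|^2,\qquad\int_{A\cup B}q\,d\mu\le\eta .
\end{equation}

\emph{Step 2: deconvolution.} Let $g(x)=\E h(x+\sqrt L\,\Gamma)$ and $m=\lfloor L/4\rfloor$. By \eqref{eq:parseval},
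\[
(g-b)^2+\sum_{j=1}^m|\nabla^jg|^2\le q,\qquad|\nabla^mg|^2\le\frac{m!}{L^m}\,q\le4^{-m}q .
\]
Since $2^{1-m}\le4e^{-L/72}$, Theorem~\ref{thm:approx}(2) and \eqref{eq:q} provide a polynomial $G$ with
\[
\sum_{j\le m}\|\nabla^j(G-g)\|^2+\sum_{j>m}\|\nabla^jG\|^2\le\eta+\ep .
\]
Let $F$ be given by Lemma~\ref{lem:deconv}. Then
\[
\E\big[(F(Y)-b(X))^2\,1_{A\cup B}(X)\big]\le\int_{A\cup B}\Big((G-b)^2+\sum_{j\ge1}|\nabla^jG|^2\Big)d\mu\le4\eta+2\ep .
\]
On the event $\{X\in B,\ \widetilde X\in A\}$, we have
\[
(F(Y)-b(X))^2+(F(Y)-b(\widetilde X))^2\ge1/2.
\]
As $(\widetilde X,Y)$ has the same law as $(X,Y)$, the probability of this event is at most $8\eta+4\ep$. Finally, $288/L\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
Below, $\kappa$ denotes universal constants that may change from line to line. Let $f$ be bounded and $1/360$-Lipschitz, and put $\Delta=f(X)-f(\widetilde X)$.

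For $a\in\R$ and $t\ge1$, apply Proposition~\ref{prop:cap} to $\varphi=360\min(t,(f-a)_+)$:
\[
\PP\big(f(X)\ge a+t,\ f(\widetilde X)\le a\big)\le\kappa e^{-5t}\int_{\{a<f<a+t\}}|\nabla f|^2d\mu .
\]
If $\Delta\ge t+1$, the event on the left occurs for every $a\in[f(X)-t-1,f(X)-t]$. Integrating against $e^{\beta a}da$, with $\beta\in\{0,1\}$, gives
\begin{equation}\label{eq:tail}
\E\big[e^{\beta f(X)}1_{\{\Delta\ge t+1\}}\big]\le\kappa\,te^{-4t}\int|\nabla f|^2e^{\beta f}d\mu\qquad\forall t\ge1 .
\end{equation}

(1) The density of $\nu*\zeta$ with respect to $\mu*\zeta$, evaluated at $Y$, is $\E[e^{f(X)}|Y]$. By Jensen's inequality and exchangeability,
\begin{align*}
H(\nu|\mu)-H(\nu*\zeta|\mu*\zeta)&=\E\Big[e^{f(X)}\big(f(X)-\log\E[e^{f(X)}|Y]\big)\Big]\\
&\le\E\big[e^{f(X)}\Delta\big]=\E\big[(e^{f(X)}-e^{f(\widetilde X)})\,\Delta\,1_{\{\Delta>0\}}\big].
\end{align*}
On $\{0<\Delta<2\}$, the last integrand is at most $\kappa(e^{f(X)/2}-e^{f(\widetilde X)/2})^2$. We bound this part by applying \eqref{eq:cP} to $e^{f/2}$. On $\{\Delta\ge2\}$, we integrate \eqref{eq:tail} with $\beta=1$. Both contributions are at most $\kappa\int|\nabla f|^2d\nu$.

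(2) The inequality $\log u\le u-1$, Jensen's inequality and the symmetry of $\Delta$ give
\[
\E\log\E[e^{f(X)}|Y]-\int f\,d\mu\le\E e^{\Delta}-1=\E(\cosh\Delta-1).
\]
We use \eqref{eq:cP} on $\{|\Delta|<2\}$, and \eqref{eq:tail} with $\beta=0$ on its complement. This yields a universal $\kappa_1$ such that
\begin{equation}\label{eq:laplace}
\E\log\E[e^{f(X)}|Y]\le\int\big(f+\kappa_1|\nabla f|^2\big)d\mu .
\end{equation}

Take $K\ge\max(360,\sqrt{8\kappa_1})$ and $c(x)=\alpha(|x|/K)$. For $u$ bounded and continuous, define
\[
S_tu(x)=\sup_{x'}\Big\{u(x')-t\,c\Big(\frac{x-x'}t\Big)\Big\}.
\]
As in \cite{GRS}, we apply the functional inequality to a sup-convolution. The function $f=S_{1/2}u$ is bounded and $1/K$-Lipschitz, and $f\ge u$.

Let $x$ be a point where $f$ is differentiable, let $x'$ attain the supremum defining $f(x)$, and put $r=2|x-x'|/K$. Then $|\nabla f(x)|=\min(r,1)/K$, and
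\[
S_1u(x)\ge f(x)+\tfrac12\alpha(r)-\alpha(r/2)\ge f(x)+\tfrac18\min(r,1)^2\ge f(x)+\kappa_1|\nabla f(x)|^2 .
\]
Define $\Psi$ by $\Psi(Y)=\log\E[e^{u(X)}|Y]$. By \eqref{eq:laplace}, $\E\Psi(Y)\le\int S_1u\,d\mu$.

The function $e^{u(x)-\Psi(x+z)}$ has integral $1$ with respect to $\mu\otimes\zeta$, and $x+z$ has law $\mu*\zeta$ under $Q$. The variational formula for the entropy therefore gives
\[
H(Q|\mu\otimes\zeta)\ge\int u\,d\nu-\E\Psi(Y)\ge\int u\,d\nu-\int S_1u\,d\mu .
\]
By Kantorovich duality \cite[Theorem~5.10]{V}, the supremum of the right-hand side over $u$ is $\mathcal T_c(\nu,\mu)$. Increasing $K$ if necessary, we obtain both statements with the same constant.
\end{proof}

\section{Some technical results}\label{sec:tech}

\begin{lem}\label{lem:reg}
There are regular measures $\mu_i$ converging to $\mu$ in total variation, with the following properties. If $V$ is of class $\mathcal C^2$ on $\R^n$, the Hessians of their potentials converge locally uniformly to $\nabla^2V$. If $\mu$ has compact support, then $\mu\le(1+o(1))\mu_i$.
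\end{lem}

\begin{proof}
Since $e^{-V}$ is integrable, $V(x)\ge a|x|-b$ for some $a>0$ and $b\in\R$. For $i\ge a$, the functions
\[
U_i(x)=\inf_y\{V(y)+i|x-y|\}
\]
are convex and $i$-Lipschitz. They satisfy the same lower bound and increase to $V$.

Choose $R_i$ so that $\max(U_i,|x|^2/2-R_i)$ equals $U_i$ on the ball of radius $i$. Let $V_i$ be the convolution of this maximum with a smooth radial probability density supported in the ball of radius $i^{-2}$. Then $V_i$ is smooth and convex, and it equals $|x|^2/2$ plus a constant outside a compact set.

We have $V_i\ge a|x|-b$ and $V_i\to V$ pointwise, so $e^{-V_i}\to e^{-V}$ in $L^1$. Let $\mu_i$ be proportional to $e^{-V_i}$. If $V$ is of class $\mathcal C^2$, then $U_i=V$ on any given ball for large $i$, which gives the convergence of the Hessians. The last assertion follows from the bound $V_i\le V+1/i$ on the ball of radius $i-1$.
\end{proof}

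From now on, $\mu$ is regular. We recall some standard properties of Gaussian Sobolev spaces. Polynomials and compactly supported smooth functions are dense in $H^j$. Multiplication by $x_i$ is bounded from $H^1$ to $L^2$, and hence so is $\delta$. On the Gaussian orthogonal complement of the polynomials of degree less than $j$, the quantity $\|\nabla^j\psi\|$ is equivalent to the $H^j$ norm. Thus $\cH_j$ is closed.

For $j\ge1$ and a symmetric field $u$ of order $j$, define
\[
(du)_{ab|I}=\partial_au_{bI}-\partial_bu_{aI},\qquad|I|=j-1 .
\]
Then $\cH_j$ is exactly the set of symmetric $L^2$ fields such that $du=0$ in the sense of distributions. Indeed, each Hermite component of such a field is a polynomial field with vanishing curl. It is therefore the $j$th derivative of a polynomial, and $\cH_j$ is closed.

\begin{proof}[Proof of Lemma~\ref{lem:hodge}]
For a vector field $v\in H^1$, the relation $[\partial_a,\partial_k^*]=\partial_{ak}V$ gives Bochner's formula
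\begin{equation}\label{eq:bochner}
\|\delta v\|^2=\int\sum_{a,k}\partial_av_k\,\partial_kv_a\,d\mu+\langle\nabla^2Vv,v\rangle\le\|\nabla v\|^2+\langle\nabla^2Vv,v\rangle .
\end{equation}
Equality holds for curl-free fields. For $w\in\cH_{j+1}\cap H^1$, we thus have
\[
\|\delta w\|^2=\|\nabla w\|^2+A^2,\qquad A^2=\langle\nabla^2Vw,w\rangle,
\]
where $\nabla^2V$ acts on the first index. This settles the case $j=0$ of the first assertion. For $j\ge1$, it remains to show that $u=\delta w$ satisfies $\|u-\Pi_ju\|\le A$.

\emph{Step 1: an algebraic identity.} Let $\mathsf E$ be the space of tensors $\omega_{ab|I}$ which are skew-symmetric in $a,b$ and symmetric in $I$, and which satisfy, when $j\ge2$,
\[
\omega_{ab|cJ}+\omega_{bc|aJ}+\omega_{ca|bJ}=0 .
\]
The field $du$ takes its values in $\mathsf E$. In this proof, norms of skew-symmetric indices are summed over increasing tuples.

For $\xi\in\R^n$, put
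\[
\theta^\xi_{b|I}=\sum_a\xi_a\omega_{ab|I},\qquad\beta^\xi_{bc|J}=\sum_a\xi_a\omega_{bc|aJ},
\]
with $\beta^\xi=0$ if $j=1$. The cyclic relation gives $\theta^\xi_{b|cJ}-\theta^\xi_{c|bJ}=-\beta^\xi_{bc|J}$.

Let $\tau$ exchange the first two indices. A tensor $\theta$ of order $j$ which is symmetric in its last $j-1$ indices satisfies $|\Sym\theta|^2=|\theta|^2-\frac{j-1}{2j}|\theta-\tau\theta|^2$. Hence
\begin{equation}\label{eq:sym}
|\Sym\theta^\xi|^2=|\theta^\xi|^2-\frac{j-1}j|\beta^\xi|^2 .
\end{equation}
The same computation applies to the fields $\theta$ and $\beta$ obtained by replacing $\xi_a$ with $\partial_a^*$. The formal adjoint of $d$ is $d^*\omega=\Sym\theta$.

\emph{Step 2: an a priori estimate.} At each point, write $\nabla^2V=\sum_l\xi^l\otimes\xi^l$. Let $\omega$ be a smooth, compactly supported $\mathsf E$-valued field, and let $d\omega$ be its exterior derivative, taken for each $I$. The Weitzenb\"ock formula for $2$-forms and \eqref{eq:bochner} give, respectively,
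\[
\|\theta\|^2+\|d\omega\|^2=\|\nabla\omega\|^2+\int\sum_l|\theta^{\xi^l}|^2d\mu,\qquad
\|\beta\|^2\le\|\nabla\omega\|^2+\int\sum_l|\beta^{\xi^l}|^2d\mu .
\]
Combining these with \eqref{eq:sym}, we obtain
\begin{equation}\label{eq:apriori}
\int\sum_l|\Sym\theta^{\xi^l}|^2d\mu\le\|d^*\omega\|^2+\|d\omega\|^2 .
\end{equation}
Cutting off and mollifying extends \eqref{eq:apriori} to all $\omega\in L^2$ with $d\omega$ and $d^*\omega$ in $L^2$.

\emph{Step 3: H\"ormander's duality argument \cite{Ho}.} Since $w$ is curl-free,
\[
(du)_{ab|I}=\sum_k\big(\partial_{ak}V\,w_{kbI}-\partial_{bk}V\,w_{kaI}\big).
\]
This field belongs to $L^2$. By the symmetry of $w$, the Cauchy--Schwarz inequality and \eqref{eq:apriori},
\[
\langle du,\omega\rangle=\int\sum_lw(\xi^l,\cdot)\cdot\Sym\theta^{\xi^l}\,d\mu\le A\big(\|d^*\omega\|^2+\|d\omega\|^2\big)^{1/2}.
\]
Let $\omega$ be in the domain of the Hilbert space adjoint $d^*$. Let $\omega_1$ be its orthogonal projection onto the $\mathsf E$-valued fields with zero exterior derivative. Then $\omega-\omega_1$ is orthogonal to the range of $d$, so $d^*\omega_1=d^*\omega$. It follows that
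\[
\langle u,d^*\omega\rangle=\langle du,\omega_1\rangle\le A\|d^*\omega\| .
\]
The closure of the range of $d^*$ is $\cH_j^\perp$. Hence $\|u-\Pi_ju\|\le A$, which proves \eqref{eq:hodge}.

\emph{Step 4: solvability.} For $t\in[0,1]$, let $\mu^t$ be the regular measure with potential $(1-t)|x|^2/2+tV$, up to a constant. Let $\Pi_j^t$ and $\delta^t$ be the corresponding operators. The maps
\[
\mathcal L_t:(\cH_{j+1}\cap H^1)\times\Sym^j(\R^n)\to\cH_j,\qquad\mathcal L_t(w,b)=\Pi_j^t\delta^tw+b,
\]
act between fixed spaces, and they depend continuously on $t$ in operator norm.

They are also uniformly bounded below. First, $\Pi_j^t\delta^tw$ has mean zero under $\mu^t$, so $\mathcal L_t(w,b)$ controls both $b$ and $\Pi_j^t\delta^tw$. The latter controls $\nabla w$, by \eqref{eq:hodge}. It also controls $T=\int w\,d\mu^t$, since
\[
|T|^2=\int\Pi_j^t\delta^tw\cdot T(x,\cdot)\,d\mu^t .
\]
The Poincar\'e inequality, uniform in $t$ by comparison with $\gamma$, then controls the $H^1$ norm of $w$.

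For $t=0$, a field $y\in\cH_j$ of Hermite degree $k\ge1$ equals $\delta^0(\nabla y/k)$. Thus $\mathcal L_0$ has dense range, and it is onto. By the method of continuity, $\mathcal L_1$ is onto. If $y=\mathcal L_1(w,b)$ has mean zero, then $b=0$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{On the assumptions and the converse}\label{sec:converse}

Suppose that $\zeta$ is log-concave, and take $\mu=\zeta$. By symmetry,
\[
\E[f(X)|Y]=\tfrac12\E[f(X)+f(Z)\,|\,Y].
\]
The variance of this variable is therefore at most $\frac12\Var_\zeta f$, a classical observation (see \cite{DKS}). Hence $\mmse_\zeta(f)\ge\frac12\Var_\zeta f$. The best constant in \eqref{eq:cP} over all log-concave $\mu$ thus lies between one half of the Poincar\'e constant of $\zeta$ and that constant. In particular, \eqref{eq:cKLS} implies the KLS theorem. It does not give a new proof of it, since that theorem is used in Corollary~\ref{cor:kls}.

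The test function cannot be allowed to depend on $Y$. For i.i.d.\ exponential coordinates, let $i$ be the index of the largest coordinate of $Y$. The function $x\mapsto x_i$ is $1$-Lipschitz, and its conditional variance $\max_lY_l^2/12$ is of order $\log^2n$.

Some assumption on $\mu$ is also necessary. Inequality \eqref{eq:cP} fails for Gaussian noise if $\mu$ is uniform on two separated intervals and $f$ is equal to $0$ on one and to $1$ on the other.

\subsection{A lower bound on Fisher information}

Assume that $V$ is of class $\mathcal C^2$ with bounded Hessian. The score of $Y$ is $-\E[\nabla V(X)|Y]$, and the Fisher information matrix of $X$ is $\int\nabla^2V\,d\mu$. Applying \eqref{eq:cBL} to the directional derivatives of $V$ shows that the Fisher information matrix of $X+Z$ satisfies
\[
J(X+Z)\succeq\int\nabla^2V\,(I+C\,\nabla^2V)^{-1}\,d\mu .
\]
This goes in the direction opposite to Stam's inequality. It is an equality when $\mu$ is Gaussian and $\zeta=N(0,CI)$.

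\subsection{Stronger costs}\label{sec:open}

The conjecture of \cite{LW} predicts that every symmetric log-concave measure satisfies a transport inequality whose cost is its Cram\'er transform, up to a universal dilation. Two of its consequences are now known: the logarithmic Sobolev and Talagrand inequalities for subgaussian log-concave measures \cite{OAI}, and the comparison of weak and strong moments \cite{Z}. To our knowledge, the conjecture itself remains open.

Corollary~\ref{cor:kls} reaches only the quadratic-linear cost determined by the covariance. We have not proved that a noise satisfying Talagrand's quadratic inequality gives Theorem~\ref{thm:ent}(2) with a quadratic cost. Nor have we proved that statement with the Cram\'er transform of $\zeta$ as a cost.

The restriction comes from Lemma~\ref{lem:deconv}. Exact deconvolution amounts to dividing by the Laplace transform of $\zeta$. This transform may have complex zeros at distance of order $C^{-1/2}$ from the origin, even when $\zeta$ is uniform on an interval. Stronger costs would require a substitute for this step.

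\begin{thebibliography}{99}
\bibitem{BaL} D. Bakry and M. Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123 (1996), 259--281.
\bibitem{BK} K. Balasubramanian and S. Kasiviswanathan. A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728 (2026).
\bibitem{BaK} F. Barthe and B. Klartag. Spectral gaps, symmetries and log-concave perturbations. \emph{Bull. Hellenic Math. Soc.} 64 (2020), 1--31.
\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474 (2026).
\bibitem{BGL} S. Bobkov, I. Gentil and M. Ledoux. Hypercontractivity of Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.} 80 (2001), 669--696.
\bibitem{BL} S. Bobkov and M. Ledoux. Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution. \emph{Probab. Theory Related Fields} 107 (1997), 383--400.
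\bibitem{BrL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.
\bibitem{DKS} A. Dembo, A. Kagan and L. A. Shepp. Remarks on the maximum correlation coefficient. \emph{Bernoulli} 7 (2001), 343--350.
\bibitem{GRS} N. Gozlan, C. Roberto and P.-M. Samson. A new characterization of Talagrand's transport-entropy inequalities and applications. \emph{Ann. Probab.} 39 (2011), 857--880.
\bibitem{HS} R. Holley and D. Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Statist. Phys.} 46 (1987), 1159--1194.
\bibitem{Ho} L. H\"ormander. $L^2$ estimates and existence theorems for the $\bar\partial$ operator. \emph{Acta Math.} 113 (1965), 89--152.
\bibitem{KP} B. Klartag and E. Putterman. Spectral monotonicity under Gaussian convolution. \emph{Ann. Fac. Sci. Toulouse Math.} 32 (2023), 939--967.
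\bibitem{LW} R. Lata{\l}a and J. O. Wojtaszczyk. On the infimum convolution inequality. \emph{Studia Math.} 189 (2008), 147--187.
\bibitem{LZ} S. Li and I. Zadik. Functional inequalities from the fundamental limits of Bayesian estimation. arXiv:2611.05831 (2026).
\bibitem{OAI} OpenAI. A dimension-free logarithmic Sobolev inequality for subgaussian log-concave measures. Preprint (2026), github.com/openai/math.
\bibitem{SZ} Song and Zhang. Preprint on the KLS constant, versions 1 and 2 (2026), as cited in \cite{BK} and presented in \cite[Section~3]{BKL}.
\bibitem{V} C. Villani. \emph{Optimal Transport: Old and New}. Springer, Berlin, 2009.
\bibitem{Z} H. Zhang. Weak and strong moments of log-concave measures. arXiv:2611.18867 (2026).
\end{thebibliography}

\end{document}
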